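\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{conjecture}{Conjecture}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[On pairs of K\"ahler-like Gauduchon connections]{On pairs of K\"ahler-like Gauduchon connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angella, Otal, Ugarte and Villacampa conjectured that a compact Hermitian manifold with two distinct K\"ahler-like Gauduchon connections is K\"ahler. Zhao and Zheng proved this without assuming compactness. In this note we give a short, self-contained proof of their theorem. It uses only the $(2,0)$-part of the curvature and one scalar trace. The `dual' pairs of connections, which are the hard case in the original proof, need no separate treatment.
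\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}\label{intro}

Connections with torsion are a basic tool in non-K\"ahler geometry, and they also arise in string theory and index theory \cite{Strominger, Bismut}. A recurring question is whether a metric must be K\"ahler once such a connection has the curvature symmetries of a K\"ahler metric; see for example \cite{AOUV, FZ, LS, YZ, YZ1, ZZ}. This note deals with the case where two canonical connections have these symmetries at the same time.

Let $(M^n,g)$ be a Hermitian manifold with complex structure $J$. A connection is {\em Hermitian} if it preserves $g$ and $J$. The Chern connection $\nabla^c$ is the unique Hermitian connection whose torsion has no $(1,1)$-part, and the Strominger (or Bismut) connection $\nabla^s$ is the unique one with totally skew-symmetric torsion. The {\em Gauduchon connections} \cite{Gauduchon} are their affine combinations
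\[
D^r=\frac{1+r}{2}\nabla^c+\frac{1-r}{2}\nabla^s, \qquad r\in\mathbb R.
\]
Write $R^r(x,y)=[D^r_x,D^r_y]-D^r_{[x,y]}$ for the curvature, which commutes with $J$. Following \cite{YZ, AOUV}, one calls $D^r$ {\em K\"ahler-like} if
\begin{equation}\label{eq:KL}
R^r(x,y)z+R^r(y,z)x+R^r(z,x)y=0, \qquad R^r(Jx,Jy)=R^r(x,y)
\end{equation}
for all tangent vectors $x,y,z$. Both $\nabla^c$ and $\nabla^s$ can be K\"ahler-like for a non-K\"ahler metric. Angella, Otal, Ugarte and Villacampa predicted that such a metric never has a second K\"ahler-like connection on the Gauduchon line.

\begin{conjecture}[\cite{AOUV}]
A compact Hermitian manifold on which $D^r$ is K\"ahler-like for two different values of $r$ is K\"ahler.
\end{conjecture}

The main theorem of Zhao and Zheng \cite[Theorem 2]{ZZ} settles the conjecture in a stronger, local form. Our purpose is to give a simpler proof of it.

\begin{theorem}[Zhao--Zheng]\label{thm1}
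Let $(M^n,g)$ be any Hermitian manifold, not necessarily compact or complete. If $D^r$ and $D^{r'}$ are K\"ahler-like and $r\neq r'$, then $g$ is K\"ahler.
\end{theorem}

The proof in \cite{ZZ} goes through eight lemmas. It first solves the Bianchi identities for the covariant derivatives of the Chern torsion $T$ with respect to each of the two connections, and then compares the results. A scalar comparison suffices unless $r+r'=2rr'$. These {\em dual pairs} require a further analysis of several tensors quadratic in $T$.

Lafuente and Stanfield \cite[Theorem 3.1]{LS} later proved that a single K\"ahler-like $D^r$ forces $g$ to be K\"ahler if $r\notin\{\pm1,\frac13,\frac15\}$, or if $r\neq\pm1$ and $M$ is compact. This covers most cases of Theorem \ref{thm1}, but the proof starts from the same derivative formulas and goes on to second derivatives of $T$. More recently, J.~Yang \cite{Yang} obtained rigidity results under conditions weaker than K\"ahler-likeness. We know that paper only from its abstract and have not compared its arguments with ours.

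The idea here is to compare the two curvatures directly, without solving for any derivative of $T$. Unless one of the connections is $\nabla^c$, subtracting the $(2,0)$-parts shows that the operators $T(X,\cdot)$ commute. As $T$ is skew-symmetric, these operators have square zero, and hence trace zero. One scalar identity then gives $T=0$. The same identity handles the Chern connection.

\begin{remark}
The ingredients have precedents. The expansion of $R^r$ in the parameter is standard \cite{FZ, WY, BS}. Lemma \ref{lemma2} below is a form of the scalar curvature formulas of Fu and Zhou \cite[Theorem 4.3]{FZ}; see also \cite[Lemma 3.3]{YZ1} and \cite[Lemma 5]{ZZ}. Yang and Zheng used this identity to treat balanced metrics with a flat Gauduchon connection \cite[Proposition 1.8]{YZ1}. The relation $T(T(\cdot,\cdot),\cdot)=0$ is deduced from the derivative formulas in \cite[Lemma 7]{ZZ}, and the trace of a nilpotent matrix is used in the proof of \cite[Theorem 5]{ZZ}. Our contribution is the direct route to nilpotency, and the observation that nilpotency and the scalar identity already prove the theorem. None of these earlier results is assumed below.
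\end{remark}

\section{Properties of Gauduchon connections}\label{proof}

From now on $X,Y,Z$ are vectors of type $(1,0)$, and all operators act on $T^{1,0}M$. Adjoints refer to the Hermitian product $\langle X,Y\rangle=g(X,\overline Y)$. We use the textbook properties of the Chern connection: $\nabla^c_{\overline Y}X=0$ for holomorphic $X$, its curvature $R^c$ has type $(1,1)$, the torsion $T(X,Y)$ has type $(1,0)$, and $g$ is K\"ahler exactly when $T=0$. Put
\[
A_X=T(X,\cdot),\qquad S_{X\overline Y}=(\nabla^c_{\overline Y}T)(X,\cdot),\qquad \eta(X)=\tr A_X .
\]
Given $r$, we always write $t=\frac{1-r}{2}$, so that $t=0$ is the Chern connection. Then
\begin{equation}\label{eq:D}
D^r_X=\nabla^c_X-tA_X,\qquad D^r_{\overline X}=\nabla^c_{\overline X}+tA_X^*.
\end{equation}
Indeed, both sides are affine in $t$ and agree at $t=0$. At $t=1$ the right-hand sides define a Hermitian connection, since $A_X^*-A_X$ is skew-Hermitian. Its torsion $H$ satisfies $H(X,Y)=-T(X,Y)$ and $g(H(X,\overline Z),Y)=\langle T(X,Y),Z\rangle$. So $H$ is totally skew-symmetric, and the connection is $\nabla^s$.

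The next two lemmas hold on every Hermitian manifold.

\begin{lemma}\label{lemma1}
There is a tensor $P$, independent of $r$, such that
\begin{align}
R^r(X,Y)&=tP(X,Y)+t^2[A_X,A_Y], \label{eq:20}\\
R^r(X,\overline Y)&=R^c(X,\overline Y)+t\big(S_{X\overline Y}+S_{Y\overline X}^*\big)-t^2[A_X,A_Y^*]. \label{eq:11}
\end{align}
Moreover,
\begin{equation}\label{eq:Bianchi}
R^c(X,\overline Y)Z-R^c(Z,\overline Y)X=-S_{X\overline Y}Z.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to take $X,Y,Z$ to be holomorphic coordinate fields. By \eqref{eq:D},
\[
R^r(X,Y)=[\nabla^c_X-tA_X,\ \nabla^c_Y-tA_Y],\qquad
R^r(X,\overline Y)=[\nabla^c_X-tA_X,\ \nabla^c_{\overline Y}+tA_Y^*].
\]
The first commutator gives \eqref{eq:20}, because $R^c(X,Y)=0$. The second gives \eqref{eq:11}, because $[\nabla^c_{\overline Y},A_X]=S_{X\overline Y}$ and $[\nabla^c_X,A_Y^*]=[\nabla^c_{\overline X},A_Y]^*=S^*_{Y\overline X}$. Finally, $R^c(X,\overline Y)Z=-\nabla^c_{\overline Y}\nabla^c_XZ$, and skew-symmetrizing in $X$ and $Z$ gives \eqref{eq:Bianchi}.
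\end{proof}

Let $e_1,\dots,e_n$ be a local unitary frame, and abbreviate $A_i=A_{e_i}$ and $S_{i\overline k}=S_{e_i\overline e_k}$. Define
\[
\sigma(r)=\sum_{i,k}\big\langle R^r(e_i,\overline e_i)e_k-R^r(e_k,\overline e_i)e_i,\ e_k\big\rangle,
\qquad
\chi=\sum_i\tr S_{i\overline i}=\sum_i(\nabla^c_{\overline e_i}\eta)(e_i).
\]
Thus $\sigma(r)$ is the difference of the two scalar curvatures of $D^r$. Also let $|T|^2=\sum_{i,k}|T(e_i,e_k)|^2$ and $|\eta|^2=\sum_k|\eta(e_k)|^2$.

\begin{lemma}\label{lemma2}
For every $r$ we have
\begin{equation}\label{eq:sigma}
\sigma(r)=-\chi+2t(\chi+\overline\chi)+t^2\big(|\eta|^2+|T|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Substitute \eqref{eq:11} into the definition of $\sigma(r)$. The constant term is $-\chi$ by \eqref{eq:Bianchi}. Skew-symmetry of $T$ gives $S_{k\overline i}e_i=-S_{i\overline i}e_k$, so the coefficient of $t$ is
\[
\sum_i\tr\big(S_{i\overline i}+S_{i\overline i}^*\big)-\sum_{i,k}\langle S_{k\overline i}e_i,e_k\rangle-\sum_{i,k}\langle e_i,S_{i\overline k}e_k\rangle=(\chi+\overline\chi)+\chi+\overline\chi .
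\]
Commutators are traceless, so the coefficient of $t^2$ is
\[
\sum_{i,k}\langle[A_k,A_i^*]e_i,e_k\rangle=\Big|\sum_iA_i^*e_i\Big|^2-\sum_{i,k}\langle A_ke_i,A_ie_k\rangle=|\eta|^2+|T|^2 .
\]
In the last step we used $A_ke_i=-A_ie_k$, which also gives $\langle e_k,\sum_iA_i^*e_i\rangle=-\eta(e_k)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
The second condition in \eqref{eq:KL} gives $R^r(X,Y)=0$. The first, applied to $X,\overline Y,Z$, then gives $R^r(X,\overline Y)Z=R^r(Z,\overline Y)X$. The same holds for $r'$, so
\begin{equation}\label{eq:used}
R^r(X,Y)=R^{r'}(X,Y)=0,\qquad \sigma(r)=\sigma(r')=0 .
\end{equation}
Let $t\neq t'$ correspond to $r,r'$. We may assume $t\neq0$.

We claim that $\chi=0$. If $t'=0$, this follows from \eqref{eq:sigma}, as $0=\sigma(r')=-\chi$. If $t'\neq0$, then \eqref{eq:20} gives
\[
P(X,Y)+t[A_X,A_Y]=0=P(X,Y)+t'[A_X,A_Y],
\]
so $[A_X,A_Y]=0$ for all $X,Y$. Consequently
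\[
A_X^2Y=-A_XA_YX=-A_YA_XX=0 .
\]
Each $A_X$ is therefore nilpotent and has trace zero. Hence $\eta$ vanishes identically, and so does $\chi$. This proves the claim.

Now \eqref{eq:sigma} reads $0=\sigma(r)=t^2(|\eta|^2+|T|^2)$. Thus $T=0$, and $g$ is K\"ahler.
\end{proof}

\section{Dual pairs and examples}

We close with two remarks, which are not needed for the proof.

\begin{remark}
Lemma \ref{lemma2} accounts for the duality found in \cite{ZZ}. At a point where $T\neq0$, set $c=4\,\mathrm{Re}\,\chi/(|\eta|^2+|T|^2)$. The equation $\mathrm{Re}\,\sigma(r)=0$ becomes
\[
r^2-2(1+c)\,r+(1+c)=0 .
\]
The sum of its roots is twice their product, which is the relation $r+r'=2rr'$.
\end{remark}

\begin{remark}
The proof used only \eqref{eq:used}, and neither half of \eqref{eq:used} suffices alone. On the Iwasawa threefold there is a $\nabla^c$-parallel unitary frame with $T(e_1,e_2)=e_3$ and $A_{3}=0$. Then $A_XA_Y=0$ and $P(X,Y)=-A_{T(X,Y)}=0$, so $R^r(X,Y)=0$ for all $r$. On the Hopf surface with $g_{i\overline j}=\delta_{ij}/|z|^2$ one finds $\chi=-1$, $|\eta|^2=1$ and $|T|^2=2$. Hence $\sigma(r)=(1-t)(1-3t)$ vanishes at the dual pair $r=-1$, $r'=\frac13$. Neither metric is K\"ahler.
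\end{remark}

\end{document}
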